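\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\head}[1]{\vskip 0.12in\noindent{\large\bf #1}.}

\title{Absorption of central sequences in the hyperfinite factor and in non-amenable factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Answering a question of Popa, Chifan and Das proved that no proper irreducible subfactor $\N$ of the hyperfinite II$_1$ factor $\M$ satisfies $\M'\cap\M^\omega\subseteq\N^\omega$. We determine all von Neumann subalgebras $\N$ that satisfy this inclusion: \emph{they are exactly the relative commutants of the atomic subalgebras of $\M$.} We then construct non-amenable separable II$_1$ factors for which the same classification holds. In particular, the property in Popa's question does not characterize the hyperfinite factor.
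\end{abstract}

\section{Introduction}
Since the work of McDuff \cite{MD70} and Connes \cite{Co76}, the central sequence algebra $\M'\cap\M^\omega$ has been a basic tool for comparing a II$_1$ factor $\M$ with the hyperfinite factor $\R$. For $\M=\R$ this algebra is large in several senses. One of them is the bicommutant identity $(\R'\cap\R^\omega)'\cap\R^\omega=\R$, see \cite[Theorem 2.1]{Po14}. Popa conjectured that no other separable II$_1$ factor satisfies this identity \cite[Conjecture 2.3.1]{Po14}. Counterexamples were found very recently by Ma \cite{Ma26} and by Ando and Goldbring \cite{AG26}.

\vskip 0.04in
\noindent A second sense comes from Popa's work on maximal amenability. Say that a von Neumann subalgebra $\N\subseteq\M$ is \emph{absorbing} if $\M'\cap\M^\omega\subseteq\N^\omega$. Popa asked whether an irreducible absorbing subfactor of $\R$ must equal $\R$ \cite[Section 4.5, Problem 2]{Po83}. Chifan and Das \cite{CD18} proved that it must, using matrix approximations, Jones index and Ocneanu's central freedom lemma. Neither irreducibility nor hyperfiniteness can simply be dropped. The subfactor $1\otimes\R\subseteq M_2(\mathbb C)\otimes\R$ is absorbing. So is the irreducible subfactor $\R\subseteq\R\rtimes\mathbb F_2$ for any outer action, because $\mathbb F_2$ is not inner amenable. Ma's factor is such a crossed product, so even the bicommutant identity does not imply the conclusion of \cite{CD18}. Two questions remain: \emph{what are all the absorbing subalgebras of $\R$, and is $\R$ the only separable II$_1$ factor with no proper irreducible absorbing subfactor?}

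\vskip 0.04in
\noindent We answer both questions (see Theorem \ref{main}). \emph{A von Neumann subalgebra of $\R$ is absorbing if and only if it is the relative commutant of an atomic subalgebra. The same holds in certain separable II$_1$ factors containing $L(\mathbb F_2)$.} We do not obtain an intrinsic description of all the factors with this property.

\vskip 0.04in
\noindent In both cases we show that the Jones projection of an absorbing subalgebra lies in a multiple of the trivial bimodule. For $\R$ this is a short averaging argument, in the spirit of Christensen \cite{Ch79} and of Connes' theorem that centrally trivial automorphisms of $\R$ are inner \cite{Co75}. The non-amenable examples are inductive limits of the twisted Gaussian algebras of Bo\.zejko and Speicher \cite{BS94}. We adjoin semicircular elements that approximately implement completely positive maps, an idea from \cite{Sh99,IT23}, and we rotate copies of the algebra into one another, as in Popa's malleable deformations \cite{Po06}. An absorbing subalgebra then yields a representation of $O(\infty)$. The main step, which relies on the Kirillov--Olshanski theorem, is to show that this representation has enough invariant vectors. A configuration of four families of copies forces these vectors to be central.

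\section{Proof of the Main Result}

Throughout, $\omega$ is a free ultrafilter on $\mathbb N$, subalgebras are unital, and separable means having separable predual.

\head{Central vectors in the basic construction} Let $\M$ be a separable II$_1$ factor and $\N\subseteq\M$ a von Neumann subalgebra. Let $e$ be the Jones projection of $\N^\omega\subseteq\M^\omega$ and put $\mathbf K=L^2(\la\M^\omega,e\ra,\Tr)$, where $\Tr(xey)=\tau(xy)$. We view vectors of $\mathbf K$ as measurable operators. The map $x\mapsto xe$ extends to a unitary from $L^2(\M^\omega)$ onto $\mathbf Ke$. Also $\{e\}'\cap\M^\omega=\N^\omega$, and $\|ueu^*-e\|_2=\sqrt2\,\|u-E_{\N^\omega}(u)\|_2$ for every unitary $u\in\M^\omega$.

\begin{lem}\label{uniform}
If $\N$ is absorbing, then for every $\varepsilon>0$ there are a finite set $F\subset\M$ and $\kappa>0$ such that $\|ueu^*-e\|_2\le\varepsilon$ for every unitary $u\in\M^\omega$ with $\max_{x\in F}\|[u,x]\|_2<\kappa$.
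\end{lem}
\begin{proof}
If this failed for unitaries of $\M$, separability would give a central sequence of unitaries with $\|u_n-E_\N(u_n)\|_2\ge\varepsilon/\sqrt2$, contradicting absorption. For $u\in\M^\omega$, apply this case to a representing sequence of unitaries.
\end{proof}

\begin{lem}\label{criterion}
Let $\N$ be absorbing. Assume that
\begin{enumerate}
\item[i)] $(\M'\cap\M^\omega)'\cap\M^\omega$ is separable, and
\item[ii)] $e$ lies in the closed span of $\M Z$, where $Z\subseteq\mathbf K$ is a closed subspace of vectors commuting with $\M$.
\end{enumerate}
Then $\A=\N'\cap\M$ is atomic and $\N=\A'\cap\M$.
\end{lem}
\begin{proof}
The algebra $\A^\omega$ commutes with $\N^\omega\supseteq\M'\cap\M^\omega$, so it is separable by i). The ultrapower of a nonzero diffuse algebra is not separable, hence $\A$ is atomic.

For $z,z'\in Z$ the normal functional $x\mapsto\la xz,z'\ra$ on $\M$ is tracial, so it equals $\tau(x)\la z,z'\ra$. Thus the closed span of $\M Z$ is the bimodule $L^2(\M)\otimes Z$. Write $e=\sum_ix_i\otimes z_i$ with $(z_i)$ orthonormal. Since $e$ commutes with $\N$, each $x_i$ lies in $L^2(\A)$. Therefore $e$ commutes with $\A'\cap\M$, and $\A'\cap\M\subseteq\N^\omega\cap\M=\N$. The other inclusion is clear.
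\end{proof}

\begin{prop}\label{hyperfinite}
If $\M=\R$, then i) and ii) hold for every absorbing $\N$.
\end{prop}
\begin{proof}
Condition i) follows from the bicommutant identity. Fix $\varepsilon>0$. By Lemma \ref{uniform} there is a matrix subalgebra $\mathcal D\subset\R$ such that $\|ueu^*-e\|_2\le\varepsilon$ for all unitaries $u\in\mathcal D'\cap\R$. Let $\eta$ be the element of least norm in the closed convex hull of these conjugates. Then $\eta$ commutes with $\mathcal D'\cap\R$ and $\|\eta-e\|_2\le\varepsilon$. If $(f_{ij})$ are matrix units for $\mathcal D$, the vectors $z_{ij}=\sum_kf_{ki}\eta f_{jk}$ commute with $\R$, and $\eta=\sum_{i,j}f_{ij}z_{ij}$. This gives ii).
\end{proof}

\head{Twisted Gaussian algebras} A \emph{twist} on a finite dimensional real Hilbert space $H$ is a self-adjoint operator $T$ on $H\otimes H$ with the following three properties: $\|T\|<1$; the braid relation $T_1T_2T_1=T_2T_1T_2$ holds, where $T_i$ acts on the legs $i,i+1$; and the form
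\[
t(h_1,h_2,h_3,h_4)=\la T(h_1\otimes h_2),h_4\otimes h_3\ra
\]
is invariant under cyclic permutations. We call $(H,T)$ a \emph{twisted space}. On $H_{\mathbb C}^{\otimes p}$ put
\[
R_p=1+T_1+T_1T_2+\dots+T_1\cdots T_{p-1},\qquad P_0=1,\quad P_p=(1\otimes P_{p-1})R_p.
\]
We use the following results from \cite[Sections 2--4]{BS94}.

\begin{thm}[Bo\.zejko--Speicher]
Each $P_p$ is strictly positive. Let $\F(H)=\bigoplus_{p\ge0}H_{\mathbb C}^{\otimes p}$, with inner products $\la P_p\,\cdot,\cdot\ra$ and vacuum vector $\Omega$. For $h\in H$ the operator $a^*(h)\xi=h\otimes\xi$ is bounded. Its adjoint $a(h)$ acts on $p$-tensors by applying $R_p$ and contracting the first leg with $h$. Moreover
\begin{equation}\label{wick}
a(h)a^*(h')=\la h,h'\ra+\sum_{b,b'}t(h',b,b',h)\,a^*(b')a(b),
\end{equation}
where $b,b'$ run over an orthonormal basis of $H$. Let $\Gamma(H)$ be the von Neumann algebra generated by the operators $s(h)=a(h)+a^*(h)$. Then $\Omega$ is cyclic for $\Gamma(H)$ and defines a faithful normal trace on it.
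\end{thm}

\noindent From $P_p^2=(1\otimes P_{p-1})R_pR_p^*(1\otimes P_{p-1})$ we get $P_p\le(1-\|T\|)^{-1}(1\otimes P_{p-1})$. Hence, for every orthonormal family $(h_i)$ in $H$,
\begin{equation}\label{row}
\Big\|\sum_ia^*(h_i)a(h_i)\Big\|\le(1-\|T\|)^{-1}.
\end{equation}
If $T=0$, an orthonormal basis gives a free family of standard semicircular elements, so $\Gamma(H)\cong L(\mathbb F_{\dim H})$.

\vskip 0.04in
\noindent Call $K\subseteq H$ a \emph{twisted subspace} if $T(K\otimes K)\subseteq K\otimes K$. Then $\F(K)\subseteq\F(H)$ isometrically, and this inclusion intertwines the operators $s(h)$, $h\in K$. So we have a trace preserving inclusion $\Gamma(K)\subseteq\Gamma(H)$.

Call an operator $A$ on $H$ \emph{admissible} if it is a self-adjoint contraction and $A\otimes A$ commutes with $T$. An admissible operator on a twisted subspace, extended by zero, is admissible on $H$. An operator commuting with $P_p$ has the same norm for the twisted and the usual inner products. Therefore $\F(A)=\bigoplus_pA^{\otimes p}$ is a contraction on $\F(H)$, and for admissible $A,A'$ we have $\|A^{\otimes p}-A'^{\otimes p}\|\le p\|A-A'\|$ on $\F(H)$.

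\vskip 0.04in
\noindent We need two ways of enlarging a twisted space. Put $I_n=\{0,1,2,3\}\times\{1,\dots,n\}$, and call the first coordinate of $\alpha\in I_n$ its \emph{colour}. Let $\Sigma$ denote the tensor flip.

\begin{lem}\label{square}
Let $(H,T)$ be a twisted space and $0\le q<1$. For $\alpha,\beta\in I_n$ of colours $i,j$ put
\[
T_{\alpha\beta}=\begin{cases}T&\text{if }|i-j|\le1,\\ 0&\text{if }|i-j|=2,\\ q\Sigma&\text{if }|i-j|=3.\end{cases}
\]
The operator that maps each $(H\otimes\delta_\alpha)\otimes(H\otimes\delta_\beta)$ to $(H\otimes\delta_\beta)\otimes(H\otimes\delta_\alpha)$ by $T_{\alpha\beta}$ is a twist on $H\otimes\mathbb R^{I_n}$.
\end{lem}
\begin{proof}
Self-adjointness, the norm bound and cyclic invariance hold because each $T_{\alpha\beta}=T_{\beta\alpha}$ has these properties. On tensors with indices $\alpha,\beta,\gamma$ the braid relation reads
\[
(T_{\beta\gamma})_1(T_{\alpha\gamma})_2(T_{\alpha\beta})_1=(T_{\alpha\beta})_2(T_{\alpha\gamma})_1(T_{\beta\gamma})_2.
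\]
If two of the colours differ by $2$, both sides vanish. Otherwise the colours lie in some $\{i,i+1\}$, or they form the set $\{0,3\}$. In the first case this is the braid relation for $T$. In the second case two of the three operators equal $q\Sigma$, and then the identity holds whatever the third one is.
\end{proof}

\begin{lem}\label{letters}
Let $(L,T)$ be a twisted space and $S$ a finite set of admissible operators of norm less than $1$. Let $(f_A)_{A\in S}$ be the standard basis of $\mathbb R^S$. The formulas
\[
T(f_A\otimes h)=Ah\otimes f_A,\quad T(h\otimes f_A)=f_A\otimes Ah,\quad T(f_A\otimes f_{A'})=0\qquad(h\in L)
\]
extend $T$ to a twist on $L\oplus\mathbb R^S$. Each $s(f_A)$ is standard semicircular, and for $x,x'\in\Gamma(L)$,
\begin{equation}\label{comm}
\|xs(f_A)-s(f_A)x'\|_2^2=\|x\|_2^2+\|x'\|_2^2-2\operatorname{Re}\la\F(A)x\Omega,x'\Omega\ra.
\end{equation}
\end{lem}
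\begin{proof}
Write $f=f_A$. The extension is self-adjoint of norm less than $1$. The only new nonzero coefficients are $t(f,h,f,k)=t(h,f,k,f)=\la Ah,k\ra$, so $t$ remains cyclic. Both sides of the braid relation vanish on tensors with at least two legs in $\mathbb R^S$, because each side crosses every pair of legs. On $f\otimes L\otimes L$ and $L\otimes L\otimes f$ the relation says that $A\otimes A$ commutes with $T$, that is,
\[
t(Ah_1,Ah_2,h_3,h_4)=t(h_1,h_2,Ah_3,Ah_4).
\]
On $L\otimes f\otimes L$ it says $(A\otimes1)T(A\otimes1)=(1\otimes A)T(1\otimes A)$, that is, $t(Ah_1,h_2,h_3,Ah_4)=t(h_1,Ah_2,Ah_3,h_4)$. This follows from the previous identity by a cyclic permutation.

The line $\mathbb Rf$ is a twisted subspace with zero twist, so $s(f)$ is standard semicircular. For $\xi\in L^{\otimes p}$ and $h\in L$, the formula for the annihilation operators gives $a(f)\xi=0$ and
\[
a(f)(f\otimes\xi)=\xi,\qquad a(f)(\xi\otimes f)=A^{\otimes p}\xi,\qquad s(h)(\xi\otimes f)=(s(h)\xi)\otimes f.
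\]
Let $x,x'$ be polynomials in $s(L)$. Then $xs(f)\Omega=x\Omega\otimes f$ and $s(f)x'\Omega=f\otimes x'\Omega$, and the inner product of these vectors is $\la\F(A)x\Omega,x'\Omega\ra$. Also $\|s(f)x'\|_2=\|x'\|_2$ and $\|xs(f)\|_2=\|s(f)x^*\|_2=\|x\|_2$. Now \eqref{comm} follows by density.
\end{proof}

\head{Construction of the factors} Start with any twisted space $H_1$. Given $H_n$, let $L_n=H_n\otimes\mathbb R^{I_n}$ be as in Lemma \ref{square} with $q=1-1/n$, and identify $H_n$ with $H_n\otimes\delta_{(0,1)}$. Choose a finite $1/n$-net in the compact set of admissible operators on $L_n$, and multiply it by $1-1/n$ to obtain a set $S_n$. Let $H_{n+1}=L_n\oplus\mathbb R^{S_n}$ be as in Lemma \ref{letters}. We obtain a chain of twisted subspaces
\[
H_1\subseteq L_1\subseteq H_2\subseteq L_2\subseteq\cdots.
\]
Let $\M(H_1)$ be the tracial inductive limit of the algebras $\Gamma(H_n)$. It is separable, it contains $\Gamma(H_1)$, and its construction does not involve $\omega$. Until Theorem \ref{main} we write $\M=\M(H_1)$ and $H=\bigcup_nH_n$. If $A$ is admissible on some $L_n$, we extend it by zero and regard $\F(A)$ as a contraction on $L^2(\M)$.

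\begin{lem}\label{approx}
For every admissible $A$ on $L_n$ there are standard semicircular elements $y_m\in\M$ such that, for all $x,x'\in\M$,
\[
\lim_m\|xy_m-y_mx'\|_2^2=\|x\|_2^2+\|x'\|_2^2-2\operatorname{Re}\la\F(A)x,x'\ra.
\]
In particular, $\M$ is a II$_1$ factor.
\end{lem}
\begin{proof}
For $m\ge n$ pick $A_m\in S_m$ with $\|A_m-A\|\le2/m$, and put $y_m=s(f_{A_m})$. For polynomials the formula follows from \eqref{comm}. It extends to $\M$ because $\|y_m\|=2$. Taking $A=0$ and $x=x'$ central gives $\|x\|_2=|\tau(x)|$, so $x$ is scalar.
\end{proof}

\noindent Let $h\in H$ and let $v$ be a finitely supported real vector on $\{0,1,2,3\}\times\mathbb N$. For large $n$ we have $h\otimes v\in L_n$. Define
\[
s(h,v)=\big(s(h\otimes v)\big)_n\in\M^\omega,
\]
where the $n$-th term is taken in $\Gamma(L_n)$. This sequence is bounded, since each $H_n\otimes\delta_\alpha$ is a twisted subspace isomorphic to $H_n$. Let $\B_i\subseteq\M^\omega$ be generated by the $s(h,\delta_\alpha)$ with $\alpha$ of colour $i$, and put $\cP=\B_0\vee\B_1$. Note that $\M\subseteq\B_0$, because $s(h,\delta_{(0,1)})=s(h)$.

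Let $E=\ell^2_{\mathbb R}(\{0,1\}\times\mathbb N)$, with its basis relabelled as $\delta_{2k-1}=\delta_{(0,k)}$ and $\delta_{2k}=\delta_{(1,k)}$. Let $\mathbb R^k$ be the span of $\delta_1,\dots,\delta_k$, and let $G=\bigcup_kO(k)$ act on $E$. For $n\ge m,k$, the space $H_m\otimes\mathbb R^k$ is a twisted subspace of $L_n$. Its twist is $T\otimes\Sigma$, where $T$ is the twist of $H_m$, and does not depend on $n$. So $\cP$ is the tracial inductive limit of the algebras $\Gamma(H_m\otimes\mathbb R^k)$.

\begin{lem}\label{unitaries}
The following hold in $\M^\omega$.
\begin{enumerate}
\item[a)] For each $g\in G$ there is a unitary $u_g$ with $u_gs(h,v)u_g^*=s(h,gv)$ for all $h\in H$ and all finitely supported $v\in E$.
\item[b)] For $i=1,2$ there is a unitary $w_i$ commuting with $\B_i$ such that $w_i\B_{i-1}w_i^*=\B_{i+1}$.
\item[c)] The algebras $\B_0$ and $\B_3$ commute.
\end{enumerate}
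\end{lem}
\begin{proof}
In a) we may assume that $g$ is a reflection, since reflections generate $G$. Let $K_n\subseteq L_n$ be the part of colours $0,1$. In b), let $K_n$ be the part of colours $i-1,i,i+1$, and let $g$ fix each $\delta_{(i,k)}$ and exchange $\delta_{(i-1,k)}$ with $\delta_{(i+1,k)}$. In both cases $A_n=1\otimes g$ is an admissible involution of the twisted subspace $K_n$ for large $n$.

By Lemma \ref{approx} there is a standard semicircular $y_n\in\M$ with $\|s(\xi)y_n-y_ns(A_n\xi)\|_2\le\|\xi\|/n$ for all $\xi\in K_n$. Then $y=(y_n)_n$ is self-adjoint with trivial kernel, and $s(h,v)y=ys(h,gv)$ for all $v$ of the relevant colours. Since $g^2=1$, the element $y^2$, and hence $|y|$, commutes with these $s(h,v)$. The self-adjoint unitary in the polar decomposition of $y$ therefore conjugates $s(h,v)$ to $s(h,gv)$. This proves a) and b).

If $\xi,\eta\in L_n$ are unit vectors of colours $0$ and $3$, then $\xi\otimes\eta$ and $\eta\otimes\xi$ are unit vectors in $\F(L_n)$ with inner product $1-1/n$. So $\|[s(\xi),s(\eta)]\|_2^2=2/n$, which gives c).
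\end{proof}

\noindent We write $\alpha_g=\operatorname{Ad}(u_g)|_\cP$. By a), $\|s(h,v)\|=\|s(h)\|\,\|v\|$, so $s(h,v)$ is defined for all $v\in E$ by continuity. It also follows that $\|\alpha_g(x)-x\|_2\to0$ for every $x\in\cP$ as $g\to1$ strongly. The next proof follows the compactness argument of \cite[Lemma 2.3]{Ma26} and \cite[Proposition 2.1]{AG26}.

\begin{lem}\label{bicomm}
We have $(\cP'\cap\M^\omega)'\cap\M^\omega=\cP$.
\end{lem}
\begin{proof}
Let $x=(x_n)_n$ commute with $\cP'\cap\M^\omega$ and satisfy $E_\cP(x)=0$. We must show that $x=0$. For $k\le n$, let $A_{n,k}$ be $1-1/k$ times the projection of $L_n$ onto $H_k\otimes\mathbb R^k$. Let $Q_{n,k,p}$ be the projection of $L^2(\M)$ onto the $p$-th tensor power of this subspace. Put
\[
c_{n,k}=\la\F(A_{n,k})x_n,x_n\ra=\sum_{p\ge0}(1-1/k)^p\|Q_{n,k,p}x_n\|_2^2.
\]
The range of $Q_{n,k,p}$ has a finite orthonormal basis consisting of polynomials in the $s(h\otimes v)$ whose coefficients do not depend on $n$. These polynomials define elements of $\cP$, which are orthogonal to $x$. Hence $\lim_{n\to\omega}c_{n,k}=0$ for each $k$. Choose $k(n)\le n$ with $k(n)\to\infty$ and $c_{n,k(n)}\to0$ along $\omega$. Lemma \ref{approx} gives $y_n\in\M$ of norm $2$ with
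\[
\|[y_n,x_n]\|_2^2\ge2\|x_n\|_2^2-2c_{n,k(n)}-\tfrac1n,\qquad\|[y_n,s(\xi)]\|_2^2\le\tfrac{3}{k(n)}\|\xi\|^2
\]
for all $\xi\in H_{k(n)}\otimes\mathbb R^{k(n)}\subseteq L_n$. Thus $y=(y_n)_n$ commutes with $\cP$, and $0=\|[y,x]\|_2^2\ge2\|x\|_2^2$.
\end{proof}

\head{Representations of the infinite orthogonal group} We now recall the classification due to Kirillov \cite{Ki73} and Olshanski \cite{Ol78}. A detailed account is given in \cite[Section 3]{Ne14}.

\begin{thm}[Kirillov--Olshanski]\label{KO}
Let $(\pi,\cL)$ be a unitary representation of $G$ that is continuous for the strong operator topology on $G$. Then $\cL=\bigoplus_{p\ge0}\cL_p$, where $\cL_p$ is a direct sum of subrepresentations of $E_{\mathbb C}^{\otimes p}$.
\end{thm}

\noindent We call $p$ the \emph{degree}. The following consequences are read off from the tensor powers.
\begin{enumerate}
\item[(O1)] Every contraction $B$ of $E$ is a weak limit of elements $g_n\in G$, and then $\pi(g_n)$ converges weakly to an operator $\pi(B)$ that acts as $B^{\otimes p}$ in degree $p$. By scaling, $\pi(B)$ is defined on each $\cL_p$ for every bounded $B$.
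\item[(O2)] The space $\cL_p$ is the orthogonal sum of weight spaces. A \emph{weight} is a sequence $\nu$ of nonnegative integers with sum $p$, and $\pi(\operatorname{diag}(r_j))$ acts on the corresponding space by $\prod_jr_j^{\nu_j}$. If $\xi$ has weight $\nu$, then $\pi(B)\xi$ depends only on the vectors $B\delta_j$ with $\nu_j>0$, and it is linear in $B\delta_j$ when $\nu_j=1$.
\item[(O3)] The $G$-translates of the vectors of weight $\mathbf 1_p=(1,\dots,1,0,0,\dots)$ span a dense subspace of $\cL_p$. Indeed, by (O1) the vector $\delta_1\otimes\dots\otimes\delta_p$ is cyclic in $E_{\mathbb C}^{\otimes p}$.
\end{enumerate}

\noindent The next result says that in an equivariant $\cP$-module the vectors of lowest degree behave like the vacuum.

\begin{prop}\label{vacuum}
Let $\cL\neq0$ be a normal left $\cP$-module with a representation $\pi$ as in Theorem \ref{KO}, such that $\pi(g)x\pi(g)^*=\alpha_g(x)$ for $x\in\cP$. Let $d$ be the least integer with $\cL_d\ne0$. Then
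\[
\la x\xi,\eta\ra=\tau(x)\la\xi,\eta\ra\qquad\text{for all }x\in\cP,\ \xi,\eta\in\cL_d.
\]
\end{prop}
\begin{proof}
\emph{Step 1: $s(h,v)\cL_p\subseteq\cL_{p-1}\oplus\cL_{p+1}$.} By (O3) it is enough to consider $s(h,\delta_j)\xi$, where $\xi$ has weight $\mathbf 1_p$. A diagonal contraction fixing $\delta_j$ is a weak limit of elements of $G$ fixing $\delta_j$. So $s(h,\delta_j)$ can change only the $j$-th coordinate of a weight.

Suppose $j>p$. Let $B$ multiply $\delta_j$ by $1/2$ and fix the other basis vectors. Take $g_n\to B$ weakly, with $g_n$ fixing $\delta_1,\dots,\delta_p$. Then $\pi(g_n)s(h,\delta_j)\xi=s(h,g_n\delta_j)\xi$ tends weakly to $\frac12s(h,\delta_j)\xi$. Hence $s(h,\delta_j)\xi$ has $\nu_j=1$ and degree $p+1$.

Suppose $j\le p$. Fix $k>p$ and let $W$ be the span of $\delta_j,\delta_k$. For $w\in W$ put $\xi[w]=\pi(B_w)\xi$, where $B_w$ sends $\delta_j$ to $w$ and fixes the other basis vectors. Let $\beta(v,w)$ be the component of $s(h,v)\xi[w]$ orthogonal to $\cL_{p+1}$. The map $\beta$ is bilinear on $W$. By the previous case and $O(W)$-equivariance, it vanishes when $v\perp w$. Expanding $\beta(\delta_j+\delta_k,\delta_j-\delta_k)=0$ gives $\beta(\delta_j,\delta_j)=\beta(\delta_k,\delta_k)$. The right side has $\nu_j=0$. So the left side has $\nu_j=0$ and degree $p-1$, as required.

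\vskip 0.04in
\noindent\emph{Step 2: annihilation operators.} By Step 1 we can write $s(h,v)=D(h,v)+D(h,v)^*$ on $\cL$, where $D(h,v)$ lowers the degree by one and $\|D(h,v)\|\le\|s(h,v)\|$. The operator $D(h,\delta_j)$ lowers $\nu_j$ by one, so it kills vectors with $\nu_j=0$. Hence $D(h,v_n)\to D(h,v)$ strongly whenever $v_n\to v$ weakly. Passing to weak limits in $\pi(g)D(h,v)^*=D(h,gv)^*\pi(g)$, we get
\begin{equation}\label{cov}
\pi(B)D(h,v)^*=D(h,Bv)^*\pi(B)
\end{equation}
on each $\cL_p$, first for contractions $B$ and then for all bounded $B$.

\vskip 0.04in
\noindent\emph{Step 3: the relations \eqref{wick} hold on $\cL$.} Fix $m$ and $h,h'\in H_m$. Let $b,b'$ run over an orthonormal basis of $H_m$, and write $t_{bb'}=t(h',b,b',h)$. We claim that
\[
Y(v,w):=D(h,v)D(h',w)^*-\la h,h'\ra\la v,w\ra-\sum_{b,b'}t_{bb'}D(b',w)^*D(b,v)
\]
is zero. By \eqref{cov} and its adjoint,
\begin{equation}\label{covY}
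Y(v,Bw)\pi(B)=\pi(B)Y(B^*v,w).
\end{equation}
It suffices to prove $Y(\delta_i,\delta_j)\xi=0$ for $\xi$ of weight $\mathbf 1_p$, all $i$, and all $j>p$. Indeed, we may then apply \eqref{covY} to an operator $B$ that fixes $\delta_1,\dots,\delta_p$ and sends $\delta_{p+1}$ to any given vector. This gives $Y(v,w)\xi=0$ for all $v,w$, and the claim follows from (O3) and \eqref{covY}.

If $i>p$ and $i\ne j$, all the terms vanish, since $\nu_i=0$. If $i=j$, the sum vanishes on $\xi$, and for every $\zeta$ of weight $\mathbf 1_p$,
\[
\la D(h,\delta_j)D(h',\delta_j)^*\xi,\zeta\ra=\la s(h,\delta_j)s(h',\delta_j)\xi,\zeta\ra.
\]
This number does not depend on $j>p$. The elements $s(h,\delta_j)s(h',\delta_j)-\la h,h'\ra$ are uniformly bounded and pairwise orthogonal in $L^2(\cP)$, so they tend weakly to $0$. Thus the number equals $\la h,h'\ra\la\xi,\zeta\ra$, and $Y(\delta_j,\delta_j)\xi=0$.

There remains the case $i\le p<j$. Put $\zeta=Y(\delta_i,\delta_j)\xi$ and, for $k\ne l$,
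\[
X_{kl}=s(h,\delta_k)s(h',\delta_l)-\sum_{b,b'}t_{bb'}s(b',\delta_l)s(b,\delta_k)\in\cP.
\]
Then $\zeta$ is the component of $X_{ij}\xi$ with $\nu_i=0$ and $\nu_j=1$, so $\la X_{ij}\xi,\zeta\ra=\|\zeta\|^2$. Take disjoint sets $U,V$, each consisting of $n$ integers larger than $j$. For $k\in U$ and $l\in V$, use transpositions to define $\xi_k=\pi((i\,k))\xi$ and $\zeta_l=\pi((j\,l))\zeta$. Applying $\pi((i\,k)(j\,l))$ shows that $\la X_{kl}\xi_k,\zeta_l\ra=\|\zeta\|^2$. Let $X\in M_n(\cP)$ have entry $X_{kl}$ in row $l$ and column $k$. Summing over $k,l$ gives
\begin{equation}\label{average}
n^2\|\zeta\|^2\le n\,\|X\|\,\|\xi\|\,\|\zeta\|.
\end{equation}

We estimate $\|X\|$ in the faithful representation on $\F(H_m\otimes\mathbb R^r)$, with $r$ large. Expand each $s$ as $a+a^*$. Then $X$ is a linear combination, with coefficients independent of $n$, of matrices with entries $x_ky_l$ or $y_lx_k$. Here $x_k$ is a creation or annihilation operator with index $\delta_k$, and $y_l$ is one with index $\delta_l$. In either order, the norm of such a matrix is at most the norm of the row $(x_k)_k$ times the norm of the column $(y_l)_l$. For the order $x_ky_l$, this is seen by factoring through $\ell^2(U\times V)\otimes\F(H_m\otimes\mathbb R^r)$.

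All these rows and columns have norm $O(\sqrt n)$. By \eqref{row}, a row of creation operators and a column of annihilation operators have norm $O(1)$, uniformly in $r$. So each matrix has norm $O(\sqrt n)$, unless $x_k$ annihilates and $y_l$ creates. The terms of that kind add up to
\[
a(h\otimes\delta_k)a^*(h'\otimes\delta_l)-\sum_{b,b'}t_{bb'}a^*(b'\otimes\delta_l)a(b\otimes\delta_k),
\]
which is $0$ by \eqref{wick}. Thus $\|X\|=O(\sqrt n)$, and \eqref{average} forces $\zeta=0$.

\vskip 0.04in
\noindent\emph{Step 4.} The operators $D(h,v)$ satisfy the same relations as the $a(h\otimes v)$, and they kill $\cL_d$. Let $x$ be a polynomial in the $s(h,v)$, with the $v$ finitely supported. Using the relations, move all annihilation operators to the right. This writes $x$ as a scalar plus terms that begin with a creation operator or end with an annihilation operator. The same computation on Fock space shows that the scalar is $\tau(x)$. The other terms contribute nothing to $\la x\xi,\eta\ra$. The general case follows by normality.
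\end{proof}

\begin{prop}\label{nonamenable}
If $\M=\M(H_1)$, then conditions i) and ii) of Lemma \ref{criterion} hold for every absorbing $\N$.
\end{prop}
\begin{proof}
Put $\mathcal C=\cP'\cap\M^\omega$, so that $\mathcal C\subseteq\M'\cap\M^\omega\subseteq\N^\omega$. By Lemma \ref{bicomm}, the algebra in i) is contained in $\cP$, which is separable. We prove ii).

\vskip 0.04in
\noindent\emph{Step 1: a representation of $G$.} Let $\K\subseteq\mathbf K$ be the closed span of the vectors $xu_geu_g^*y$, with $x,y\in\cP$ and $g\in G$. It is a $\cP$-bimodule closed under adjoints. Each $u_g$ normalizes $\mathcal C$, and $e$ commutes with $\mathcal C$, so all vectors in $\K$ commute with $\mathcal C$. Since $u_{gg'}^*u_gu_{g'}\in\mathcal C$, the formula $\pi(g)\xi=u_g\xi u_g^*$ defines a representation of $G$ on $\K$.

By Lemma \ref{uniform}, $\pi(g)e\to e$ as $g\to1$ strongly. Together with the continuity of $\alpha$, this shows that $\pi$ is continuous on the spanning vectors, and hence on $\K$. Moreover,
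\begin{equation}\label{pulldown}
\K e\subseteq L^2(\cP)e.
\end{equation}
Indeed, if $\xi\in\K$ and $\xi e=xe$ with $x\in L^2(\M^\omega)$, then $x$ commutes with $\mathcal C$, and Lemma \ref{bicomm} applies.

\vskip 0.04in
\noindent\emph{Step 2: invariant vectors exist.} Let $\cL\subseteq\K$ be a nonzero closed $\cP$-subbimodule that is stable under $G$ and under adjoints. Let $d$ be its lowest degree. We claim that $d=0$.

Let $(\xi_j)$ be any orthonormal sequence in $\cL_d$ and let $x\in\cP$. For finitely many $y_j\in\cP$, Proposition \ref{vacuum} gives
\[
\Big|\sum_j\la\xi_jxe,y_je\ra\Big|=\Big|\Big\la\Big(\sum_jy_j^*\xi_j\Big)x,e\Big\ra\Big|\le\|x\|\Big(\sum_j\|y_j\|_2^2\Big)^{1/2}.
\]
By \eqref{pulldown} this means that $\sum_j\|\xi_jxe\|_2^2\le\|x\|^2$. In particular $\|\xi_jxey\|_1\to0$ for all $x,y\in\cP$. Applying this to the sequence $\pi(g)^{-1}\xi_j$ gives $\|\xi_jxu_geu_g^*y\|_1\to0$. By density and the Cauchy--Schwarz inequality,
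\begin{equation}\label{null}
\|\xi_j\eta\|_1\to0\qquad\text{for all }\eta\in\K.
\end{equation}

Suppose that $d\ge1$. Take a unit vector $\xi\in\cL_d$ of weight $\mathbf 1_d$, and let $\xi_j$ be its image under the transposition of $1$ and $d+j$. These vectors have distinct weights, so they are orthonormal. Transpositions show that $\|\xi_j\xi_1^*\|_1$ does not depend on $j\ge2$. So $\xi_2\xi_1^*=0$ by \eqref{null}. The adjoint operation commutes with $\pi$, so by (O1) it preserves $\cL_d$. Thus the same argument applies to $(\xi_j^*)$ and gives $\xi_2^*\xi_1=0$. Therefore
\[
\Big|\frac{\xi_1+\xi_2}{\sqrt2}\Big|^2=\tfrac12|\xi_1|^2+\tfrac12|\xi_2|^2,
\]
and the two summands have orthogonal supports. By the linearity in (O2), the vector $(\xi_1+\xi_2)/\sqrt2$ lies in the $G$-orbit of $\xi$, as do $\xi_1$ and $\xi_2$. So all three are unitarily conjugate to $\xi$. The function $\mu(r)=\Tr(1_{(r,\infty)}(|\xi|^2))$ thus satisfies $\mu(r)=2\mu(2r)$. Then the integral of $\mu$ over $[2^k,2^{k+1}]$ does not depend on $k\in\mathbb Z$. This contradicts $\int_0^\infty\mu=\|\xi\|_2^2=1$.

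\vskip 0.04in
\noindent\emph{Step 3: invariant vectors commute with $\cP$.} Let $Z$ be the space of $G$-invariant vectors in $\K$, and let $z\in Z$. Say that a vector of $\mathbf K$ is \emph{localized} in $\B\subseteq\M^\omega$ if it commutes with $\B'\cap\M^\omega$. Absorption says that $e$ is localized in $\M$.

Let $\cP_k$ be generated by the $s(h,v)$ with $h\in H$ and $v\in\mathbb R^k$. If $x,y\in\cP_k$ and $g\in O(k)$, then $xu_geu_g^*y$ is localized in $\cP_k$. So for each $\varepsilon>0$ there are $k$ and a vector $z'\in\K$ localized in $\cP_k$ with $\|z-z'\|_2<\varepsilon$. For $i=0,1$, choose $g\in G$ with $\alpha_g(\cP_k)\subseteq\B_i$. Then $\pi(g)z'$ is localized in $\B_i$ and is within $\varepsilon$ of $\pi(g)z=z$. Hence $z$ is localized in $\B_0$ and in $\B_1$.

Now use Lemma \ref{unitaries}. Since $w_1$ commutes with $\B_1$, we have $z=w_1zw_1^*$, so $z$ is localized in $w_1\B_0w_1^*=\B_2$. Then $z=w_2zw_2^*$, so $z$ is localized in $w_2\B_1w_2^*=\B_3$. As $\M\subseteq\B_0$ commutes with $\B_3$, the vector $z$ commutes with $\M$. By invariance it commutes with every $\alpha_g(\M)$, and these algebras generate $\cP$.

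\vskip 0.04in
\noindent\emph{Step 4.} By Step 3, the closed span of $\cP Z$ is a subbimodule of $\K$ that is stable under $G$ and under adjoints. Its orthogonal complement in $\K$ has the same properties and no nonzero invariant vector. By Step 2, the complement is zero.

Let $g_n\in G$ be the permutation exchanging $\delta_2,\dots,\delta_n$ with $\delta_{n+1},\dots,\delta_{2n-1}$. Then $g_n$ converges weakly to the projection $B$ onto $\mathbb R\delta_1$. Each $u_{g_n}$ commutes with $\M$, so $\pi(B)e=e$. On Fock space, $\alpha_{g_n}$ fixes the tensors that involve only the index $\delta_1$, and it sends the other basic tensors weakly to $0$. Hence $\alpha_{g_n}(x)\to E_\M(x)$ weakly for $x\in\cP$, and $\pi(B)(xz)=E_\M(x)z$ for $z\in Z$. It follows that $e=\pi(B)e$ lies in the closed span of $\M Z$.
\end{proof}

\noindent Combining the two cases gives the main result.

\begin{thm}\label{main}
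Let $\M$ be the hyperfinite II$_1$ factor, or the separable II$_1$ factor $\M(H_1)$ constructed from any twisted space $H_1$. For every free ultrafilter $\omega$ on $\mathbb N$ and every von Neumann subalgebra $\N\subseteq\M$, the following are equivalent:
\begin{enumerate}
\item[1)] $\M'\cap\M^\omega\subseteq\N^\omega$;
\item[2)] $\N=\A'\cap\M$ for an atomic von Neumann subalgebra $\A\subseteq\M$.
\end{enumerate}
In particular, an absorbing subfactor $\N$ satisfies $\M=M_k(\mathbb C)\otimes\N$ for some $k$, and an irreducible one equals $\M$. If $H_1=\mathbb R^2$ with the zero twist, then $\M(H_1)$ contains $L(\mathbb F_2)$ and is not amenable.
\end{thm}
\begin{proof}
Assume 1). Lemma \ref{criterion}, together with Proposition \ref{hyperfinite} or Proposition \ref{nonamenable}, gives 2) with $\A=\N'\cap\M$. The center of $\A$ is then the center of $\N$. So if $\N$ is a factor, $\A$ is a matrix algebra and $\M=\A\otimes\N$.

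Assume 2). The unitary group of $\A$ is compact for $\|\cdot\|_2$. So for $(x_n)_n\in\M'\cap\M^\omega$ we have
\[
\lim_{n\to\omega}\|x_n-E_\N(x_n)\|_2\le\lim_{n\to\omega}\sup_{u\in\mathcal U(\A)}\|[u,x_n]\|_2=0,
\]
which is 1). The last assertion holds because $\Gamma(H_1)\subseteq\M(H_1)$.
\end{proof}

\end{document}
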